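\documentclass[11pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}

\title{\scshape A short proof of the order-theoretic characterization of JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short and elementary proof of the theorem of Roelands and Tiersma that a complete order unit space is a JB-algebra precisely when its open cone admits a gauge-reversing bijection. The symmetries of the cone are written down directly, by reflecting an order interval, so that Hua's identity holds by construction. Their homogeneity follows from a linearity criterion for order-isomorphisms, which we deduce from the Mazur--Ulam theorem. The proof uses no states, extremal vectors or analytic maps, and completeness is needed only to extract square roots.
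\end{abstract}

\section{Introduction}

The idea that a Jordan algebra can be recovered from its cone of squares goes back to Koecher \cite{Koe57} and Vinberg \cite{Vin60}. In infinite dimensions it is natural to pursue this idea for the JB-algebras of Alfsen, Shultz and St{\o}rmer \cite{ASS78}, which include the self-adjoint parts of C$^*$-algebras. Every unital JB-algebra is a complete order unit space, and one would like to know which order unit spaces arise in this way.

Let $C$ and $D$ be the open cones of two order unit spaces. A bijection $\Phi\colon C\to D$ is \emph{gauge-reversing} if
\[
x\le y\iff \Phi(y)\le\Phi(x)\qquad\text{and}\qquad \Phi(tx)=t^{-1}\Phi(x)
\]
for all $x,y\in C$ and $t>0$. Inversion in a JB-algebra is an example. Walsh \cite{Wal18} showed that in finite dimensions only symmetric cones admit such a map. After the strictly convex case \cite{LRI17} and the reflexive case \cite{LRW25} had been settled, Roelands and Tiersma obtained the general result.

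\begin{theorem}[{\cite[Thm.~1.1]{RT25}}]\label{main}
For a complete order unit space $(V,V_+,v)$ with open cone $C$, the following are equivalent:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $(V,\norm{\cdot}_v)$ can be made into a JB-algebra with unit $v$ and cone of squares $V_+$;
\item there is a gauge-reversing bijection $C\to C$.
\end{enumerate}
\end{theorem}

The proof of $(2)\Rightarrow(1)$ in \cite{RT25} is the only one known to us; the later papers \cite{KS26} and \cite{Tie26} build on that work. It extends $\Phi$ to cones of semicontinuous affine functions on the state space and shows that there are enough extremal vectors there. These are used to prove Gateaux differentiability and Hua's identity. Fr\'echet differentiability, twice differentiability and analyticity are then established in turn, and the axioms of a quadratic Jordan algebra are checked. The proof given here needs none of this apparatus. It rests on two results, one order-theoretic and one algebraic.

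\paragraph{Order-theoretic perspective.}
By a theorem of Noll and Sch\"affer (\cite{NS77}, \cite[Thm.~B]{Sch78}), a positively homogeneous order-isomorphism between open cones is linear. We need the fact that homogeneity along one ray is enough.

\begin{theorem}\label{ray}
Let $\Psi\colon C\to D$ be an order-isomorphism between the open cones of order unit spaces $V$ and $W$. Suppose that for some $p\in C$ we have $\Psi(tp)=t\Psi(p)$ for all $t>0$. Then $\Psi$ extends to a linear order-isomorphism $V\to W$.
\end{theorem}

This was known when one of the spaces is separable and complete; see \cite{Sch78} and the discussion preceding \cite[Thm.~5.4]{LIG19}. Nonlinear order-isomorphisms of complete order unit spaces have also been studied, by way of the state space, in \cite{WalPre}. Our proof uses only that a common upper bound of two vectors dominates their convex combinations, followed by the Mazur--Ulam theorem.

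\paragraph{Algebraic perspective.}
In an associative algebra, Hua's identity reads
\[
(x+y)^{-1}+(x+xy^{-1}x)^{-1}=x^{-1}.
\]
Springer \cite{Spr73} and McCrimmon \cite{McC77} took versions of it as an axiom for inversion and reconstructed the Jordan product from it. In \cite{RT25} the analogue of $y\mapsto xy^{-1}x$ is defined through the derivative of $\Phi$, and the identity has to be proved. We use the identity as the \emph{definition} of this map. What then needs proof is that the map is homogeneous. This is evident along the ray through $x$, and Theorem~\ref{ray} does the rest.

\begin{theorem}[Hua's identity]\label{hua}
Let $\Phi\colon C\to D$ be a gauge-reversing bijection between the open cones of order unit spaces $V$ and $W$. For all $x,y\in C$ there is a unique $S_x(y)\in C$ with
\begin{equation}\label{H}
\Phi(x+y)+\Phi(x+S_x(y))=\Phi(x).
\end{equation}
The map $S_x\colon C\to C$ is a gauge-reversing involution that fixes $x$, and $S_x\circ\Phi^{-1}$ extends to a linear order-isomorphism $W\to V$.
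\end{theorem}

Completeness is not assumed here. So the last assertion also reproves \cite[Thm.~1.4]{RT25}, which answered a question of Noll and Sch\"affer: $(V,V_+,v)$ and $(W,W_+,\Phi(v))$ are isomorphic.

\medskip
\noindent\textbf{Outline of proof.}
Theorems~\ref{ray} and~\ref{hua} are proved in Section~\ref{secHua}. In Section~\ref{secMain} we consider the linear maps $P(x)=S_xS_v$ and the prospective squares $q(x)=P(x)v$. The identities of Lemma~\ref{ident}, and the symmetry arguments behind them, come from \cite[Sec.~5.2]{RT25}, which draws on \cite{McC77} and \cite{Loo69}. From there we take a shorter route. One limit shows that $q(x+y)-q(x)-q(y)$ is linear in $y$, and hence bilinear. The norm axioms follow from the inequality $a+S_v(a)\ge 2v$. The Jordan identity follows from two first-order expansions of a single formula.

\section{Preliminaries}

\subsection{Order unit spaces}

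An \emph{order unit space} $(V,V_+,v)$ is an Archimedean partially ordered real vector space with positive cone $V_+$ and order unit $v$. We disregard the trivial case $V=\{0\}$. The space is normed by
\[
\norm{x}=\norm{x}_v:=\inf\{t>0: -tv\le x\le tv\},
\]
and $V_+$ is closed. For $x\in V$ put
\[
m(x):=\max\{t\in\R: tv\le x\}.
\]
The function $m$ is order-preserving, and $m(rx+tv)=r\,m(x)+t$ for $r\ge0$ and $t\in\R$. The \emph{open cone} $C=\{x\in V:m(x)>0\}$ is the interior of $V_+$, and $V=C-C$. The elements of $C$ are exactly the order units, and replacing $v$ by any of them changes neither $C$ nor the topology.

\begin{lemma}\label{penalty}
Let $y,d\in V$ with $m(d)=0$. Then $r\mapsto m(y+rd)$ is nondecreasing on $[0,\infty)$ and has a finite limit as $r\to\infty$.
\end{lemma}
\begin{proof}
We have $d\ge0$ and $m(y+rd)\le m(\norm{y}v+rd)=\norm{y}$.
\end{proof}

In a space of continuous functions this limit is the minimum of $y$ on the zero set of $d$, as in the penalty method of optimization. It will serve as a substitute for evaluation at pure states. We also use the following classical result.

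\begin{theorem}[Mazur--Ulam \cite{MU32}]\label{MU}
A surjective isometry between real normed spaces that sends $0$ to $0$ is linear.
\end{theorem}

\subsection{Gauge-reversing bijections}

From now on $(V,V_+,v)$ and $(W,W_+,w)$ are order unit spaces with open cones $C$ and $D$. The next lemma is well known, cf.\ \cite{NS77}.

\begin{lemma}\label{basic}
A gauge-reversing bijection $\Phi\colon C\to D$ is continuous, and for $x,z\in C$ we have $z-x\in C$ if and only if $\Phi(x)-\Phi(z)\in D$.
\end{lemma}
\begin{proof}
Let $t>1$. Every $z$ close enough to $x$ satisfies $t^{-1}x\le z\le tx$, and then $t^{-1}\Phi(x)\le\Phi(z)\le t\Phi(x)$. This gives continuity. Next, $z-x\in C$ if and only if $z\ge tx$ for some $t>1$. The same criterion holds in $D$, and $z\ge tx$ is equivalent to $\Phi(x)\ge t\Phi(z)$.
\end{proof}

\subsection{JB-algebras}

Given a commutative bilinear product $\circ$, write $T(x)y:=x\circ y$ and $U(x):=2T(x)^2-T(x^2)$. The product defines a \emph{Jordan algebra} if $T(x)$ and $T(x^2)$ commute for every $x$. Jordan algebras are power-associative \cite[Sec.~2.4]{HOS84}. A \emph{JB-algebra} is a real Jordan algebra with a complete norm such that
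\begin{equation}\label{JB}
\norm{x\circ y}\le\norm{x}\norm{y},\qquad \norm{x^2}=\norm{x}^2,\qquad \norm{x^2}\le\norm{x^2+y^2}.
\end{equation}
The implication $(1)\Rightarrow(2)$ of Theorem~\ref{main} is a textbook fact, whose proof we recall.

\begin{proposition}[{\cite[Lemma~1.31]{AS03}}]\label{easy}
Inversion is a gauge-reversing bijection of the open cone of a unital JB-algebra.
\end{proposition}
\begin{proof}
We use the continuous functional calculus, the positivity of the operators $U(c)$, and the formula $(U(c)x)^{-1}=U(c)^{-1}x^{-1}$ for invertible $c$ and $x$; see \cite[Ch.~1]{AS03}. By the functional calculus, inversion is an involution of the open cone and is homogeneous of degree $-1$. Let $x\le y$ in the open cone and put $c=y^{-1/2}$. Then $U(c)x\le v$, where $v$ is the unit. Hence $U(c)^{-1}x^{-1}\ge v$, and so $x^{-1}\ge U(c)v=y^{-1}$.
\end{proof}

\section{Linearity and Hua's identity}\label{secHua}

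\subsection{Order-isomorphisms that are homogeneous along a ray}

\begin{proof}[Proof of Theorem~\ref{ray}]
We may take $v=p$ and $w=\Psi(p)$ as order units. For $t>0$ and $z\in C$ we then have $tv\le z$ if and only if $tw\le\Psi(z)$, so $m(\Psi(z))=m(z)$. We claim that
\begin{equation}\label{transl}
\Psi(y+\lambda v)=\Psi(y)+\lambda w\qquad(y\in C,\ \lambda\ge0).
\end{equation}
Fix $y$ and $\lambda$, and define $\tau\colon C\to C$ by $\tau(z):=\Psi^{-1}(\Psi(z)+\lambda w)$. This map is order-preserving and satisfies
\[
\tau(z)\ge z\qquad\text{and}\qquad m(\tau(z))=m(z)+\lambda.
\]
Put $\mu:=-m(y-\tau(y))$, so that $\tau(y)=y+\mu v-d$ with $m(d)=0$. For $n\ge1$ let $z_n:=y+n^2d$. Since $z_n\ge y$, the vector $\tau(z_n)$ dominates both $\tau(y)$ and $z_n$. Therefore
\[
\tau(z_n)\ge\bigl(1-\tfrac1n\bigr)\tau(y)+\tfrac1n z_n\ge y+(n-1)d+\bigl(1-\tfrac1n\bigr)\mu v.
\]
Applying $m$ gives
\[
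m(y+n^2d)+\lambda\ge m(y+(n-1)d)+\bigl(1-\tfrac1n\bigr)\mu.
\]
By Lemma~\ref{penalty} the two values of $m$ have the same finite limit as $n\to\infty$, so $\lambda\ge\mu$. Thus $\tau(y)\le y+\lambda v$, that is, $\Psi(y)+\lambda w\le\Psi(y+\lambda v)$. The same result for $\Psi^{-1}$ at the point $\Psi(y)$ is the opposite inequality, and \eqref{transl} follows.

By \eqref{transl} we can extend $\Psi$ to $V$ by setting $\Psi(x):=\Psi(x+\lambda v)-\lambda w$ for any $\lambda\ge0$ with $x+\lambda v\in C$. The extension is an order-isomorphism of $V$ onto $W$, with $\Psi(0)=0$ and $\Psi(x+tv)=\Psi(x)+tw$ for all $t\in\R$. Hence
\[
x-y\le tv\iff\Psi(x)-\Psi(y)\le tw\qquad(x,y\in V,\ t\in\R).
\]
So $\Psi$ is a surjective isometry, and it is linear by Theorem~\ref{MU}.
\end{proof}

\subsection{Hua's identity}

\begin{proof}[Proof of Theorem~\ref{hua}]
Fix $x\in C$. By Lemma~\ref{basic}, the map $y\mapsto\Phi(x+y)$ is an order-anti-isomorphism of $C$ onto the open order interval
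\[
I:=\{u\in D:\Phi(x)-u\in D\}.
\]
The reflection $u\mapsto\Phi(x)-u$ is an order-reversing involution of $I$. Equation \eqref{H} says exactly that $S_x$ is this reflection transported to $C$. So $S_x$ is well defined and is an order-reversing involution. For $t>0$ we have $(1+t)^{-1}+(1+t^{-1})^{-1}=1$, whence
\[
S_x(tx)=t^{-1}x.
\]
In particular $S_x(x)=x$, and the order-isomorphism $S_x\circ\Phi^{-1}\colon D\to C$ sends $t\Phi(x)$ to $tx$. By Theorem~\ref{ray} it extends to a linear order-isomorphism. Consequently $S_x=(S_x\circ\Phi^{-1})\circ\Phi$ is homogeneous of degree $-1$.
\end{proof}

Borrowing the notation of Anderson and Duffin \cite{AD69}, define the \emph{parallel sum} of $x,y\in C$ by
\[
(x:y):=\Phi^{-1}(\Phi(x)+\Phi(y))\in C.
\]

\begin{lemma}\label{canon}
Neither $S_x(y)$ nor $(x:y)$ changes when $\Phi$ is replaced by another gauge-reversing bijection defined on $C$. Moreover, for $x,y\in C$ and every linear order-automorphism $g$ of $V$,
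\begin{align}
S_{gx}(gy)&=gS_x(y),\label{natural}\\
x-S_x(x+y)&=(x:y).\label{parallel}
\end{align}
\end{lemma}
\begin{proof}
If $\Upsilon$ is another such bijection, then $\Upsilon\circ\Phi^{-1}$ is linear by Theorem~\ref{ray}. This proves the first assertion. Now \eqref{H} with $\Phi\circ g$ in place of $\Phi$ gives \eqref{natural}. With $S_x$ in place of $\Phi$ it gives
\[
x-S_x(x+y)=S_x(x+S_x(y))=S_x^{-1}(S_x(x)+S_x(y))=(x:y).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{secMain}

Throughout this section we assume that there is a gauge-reversing bijection $\Phi\colon C\to D$. Completeness is not used before Section~\ref{secEnd}.

\subsection{The quadratic representation}

Put $j:=S_v$. For $x\in C$, Theorem~\ref{ray} shows that $S_x\circ j$ extends to a linear order-automorphism $P(x)$ of $V$. Thus $S_x=P(x)\circ j$ and $P(v)=\Id$. We write
\[
q(x):=P(x)v=S_x(v).
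\]

\begin{lemma}\label{ident}
The map $(a,u)\mapsto P(a)u$ is continuous on $C\times V$. For all $a,b\in C$ and $t>0$ we have $P(ta)=t^2P(a)$ and
\begin{align}
q(P(a)b)&=P(a)P(b)q(a),\label{fund}\\
P(a)\bigl(j(a)-j(a+tb)\bigr)&=tb-t^2P(b)j(a+tb).\label{taylor}
\end{align}
\end{lemma}
\begin{proof}
For $u\in C$, equation \eqref{H} with $j$ in place of $\Phi$ gives $P(a)u=j\bigl(j(a)-j(a+j(u))\bigr)-a$. This is continuous on $C\times C$ by Lemma~\ref{basic}. Continuity on $C\times V$ follows on writing $P(a)u=P(a)(u+\lambda v)-\lambda P(a)v$ with $\lambda$ large.

Taking $g=t\Id$ in \eqref{natural} gives $S_{ta}(y)=tS_a(t^{-1}y)=t^2S_a(y)$, so $P(ta)=t^2P(a)$. Next take $g=P(a)$, $x=b$ and $y=j(q(a))$. Then $gy=S_a(S_a(v))=v$, and \eqref{natural} becomes \eqref{fund}. Finally, by \eqref{parallel} the two sides of \eqref{taylor} are $(a:tb)$ and $(tb:a)$, which are equal.
\end{proof}

For $a=v$, identity \eqref{taylor} is a Taylor formula with explicit remainder:
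\begin{equation}\label{taylor0}
j(v+tb)=v-tb+t^2R_t(b),\qquad\text{where } R_t(b):=P(b)j(v+tb)\in C.
\end{equation}
Note that $R_t(b)\to q(b)$ as $t\downarrow0$.

\subsection{Construction of the product}

\begin{proposition}\label{product}
There is a commutative bilinear product $\circ$ on $V$ with unit $v$ such that, for all $x\in C$ and $y\in V$, we have $x^2=q(x)$ and
\begin{equation}\label{deriv}
P(v+tx)y=y+2t\,x\circ y+o(t)\qquad(t\downarrow0).
\end{equation}
\end{proposition}
\begin{proof}
For $x,y\in C$ define $x\circ y:=\frac12\bigl(q(x+y)-q(x)-q(y)\bigr)$, and put $a_t:=v+tx$. Two applications of \eqref{taylor0} give
\[
j(a_t)-j(a_t+ty)=ty-t^2\bigl(R_t(x+y)-R_t(x)\bigr).
\]
Insert this in \eqref{taylor}, with $a=a_t$ and $b=y$, and divide by $t^2$. The result is
\[
\frac{P(a_t)y-y}{t}=P(a_t)\bigl(R_t(x+y)-R_t(x)\bigr)-P(y)j(a_t+ty).
\]
By the continuity in Lemma~\ref{ident}, the right-hand side tends to $2\,x\circ y$ as $t\downarrow0$. The left-hand side is linear in $y$. Hence $x\circ y$ is additive and positively homogeneous in $y\in C$, and by symmetry also in $x\in C$. Since $V=C-C$, it extends to a commutative bilinear product on $V$, and \eqref{deriv} extends to all $y\in V$. From $q(2x)=4q(x)$ we get $x^2=q(x)$. From $P(v+tv)=(1+t)^2\Id$ and \eqref{deriv} we get $v\circ y=y$.
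\end{proof}

\subsection{Verification of the norm axioms}

\begin{lemma}\label{amgm}
For every $a\in C$ we have $a+j(a)\ge2v$.
\end{lemma}
\begin{proof}
By \eqref{taylor0} we have $j(v+b)\ge v-b$ for $b\in C$, and by continuity for $b\in V_+$. Given $z\in C$, put $\sigma=m(z)$ and take $b=\sigma^{-1}z-v$ to obtain
\begin{equation}\label{tangent}
2\sigma v\le z+\sigma^2j(z).
\end{equation}
Put $\mu:=m(a+j(a))$, so that $a+j(a)=\mu v+d$ with $m(d)=0$. By Lemma~\ref{penalty}, $m(a+rd)$ increases to a finite limit $s>0$ as $r\to\infty$. For $z=a+rd$ with $r\ge0$, and $\sigma=m(z)$, we have
\[
j(z)\le j(a)=\mu v+(r+1)d-z\le(\mu-\sigma)v+(r+1)d.
\]
Together with \eqref{tangent} this gives
\[
2\sigma v\le a+\bigl(r+\sigma^2(r+1)\bigr)d+\sigma^2(\mu-\sigma)v.
\]
Applying $m$ yields $2\sigma\le s+\sigma^2(\mu-\sigma)$. As $r\to\infty$ we have $\sigma\to s$, and so $\mu\ge s+s^{-1}\ge2$.
\end{proof}

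\begin{proposition}\label{norms}
For every $x\in V$ we have $0\le x^2\le\norm{x}^2v$, and the norm axioms \eqref{JB} hold.
\end{proposition}
\begin{proof}
Let $\norm{x}<1$, so that $a:=v+x$ and $b:=v-x$ lie in $C$. By Lemma~\ref{canon},
\[
j\bigl(j(a)+j(b)\bigr)=(a:b)=a-S_a(2v)=a-\tfrac12a^2=\tfrac12(v-x^2).
\]
Lemma~\ref{amgm} gives $j(a)+j(b)\ge4v-a-b=2v$, so the left-hand side lies between $0$ and $\frac12v$. Hence $0\le x^2\le v$, and the first assertion follows by scaling.

The rest is standard, cf.\ \cite[Thm.~1.11]{AS03}. If $\norm{x},\norm{y}\le1$, then $4\,x\circ y=(x+y)^2-(x-y)^2$ lies between $-4v$ and $4v$, which proves the first axiom. If $\norm{x^2}\le1$, then $\pm2x=x^2+v-(x\mp v)^2\le2v$, so $\norm{x}\le1$. By scaling, $\norm{x}^2\le\norm{x^2}$ for all $x$, which proves the second. The third holds because $0\le x^2\le x^2+y^2$.
\end{proof}

\subsection{Verification of the Jordan identity}

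\begin{proposition}\label{jordan}
The algebra $(V,\circ)$ is a Jordan algebra, and $P(b)=U(b)$ for all $b\in C$.
\end{proposition}
\begin{proof}
Let $a,b,x\in C$. Identity \eqref{fund} now reads
\begin{equation}\label{fund2}
(P(a)b)^2=P(a)P(b)a^2.
\end{equation}
We expand it to first order at $v$ in each variable. The product is continuous by Proposition~\ref{norms}. Also, by \eqref{deriv} and the continuity in Lemma~\ref{ident}, for $u,u'\in V$ we have
\[
P(v+tx)\bigl(u+tu'+o(t)\bigr)=u+t(2\,x\circ u+u')+o(t)\qquad(t\downarrow0).
\]

First put $a=v+tx$ in \eqref{fund2}. Since $P(b)a^2=b^2+2tP(b)x+o(t)$, the terms of order $t$ give
\[
4\,b\circ(x\circ b)=2\,x\circ b^2+2P(b)x.
\]
As $C$ spans $V$, this says that $P(b)=2T(b)^2-T(b^2)=U(b)$.

Next put $b=v+tx$ in \eqref{fund2}. Since $P(a)b=a^2+tP(a)x$, the terms of order $t$ give
\[
2\,a^2\circ P(a)x=2P(a)(x\circ a^2).
\]
So $T(a^2)$ commutes with $P(a)=2T(a)^2-T(a^2)$, and hence with $T(a)^2$, for every $a\in C$.

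Finally let $y\in V$. For all large $\lambda$ we have $a:=y+\lambda v\in C$, and therefore
\[
0=[T(a^2),T(a)^2]=[T(y^2),T(y)^2]+2\lambda\,[T(y^2),T(y)].
\]
The coefficient of $\lambda$ must vanish, which is the Jordan identity.
\end{proof}

\subsection{Conclusion of the proof}\label{secEnd}

Theorem~\ref{main} follows from Proposition~\ref{easy} and part (1) of the next theorem. We include the uniqueness of the product and the description of $\Phi$, both found in \cite[Sec.~5.7]{RT25}, since they take only a few more lines.

\begin{theorem}\label{full}
Let $(V,V_+,v)$ be a complete order unit space, and let $\Phi\colon C\to D$ be a gauge-reversing bijection onto the open cone of an order unit space $W$.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item Exactly one product makes $(V,\norm{\cdot}_v)$ a JB-algebra with unit $v$ and cone of squares $V_+$.
\item There is a linear order-isomorphism $A\colon V\to W$ with $\Phi(x)=A(x^{-1})$ for all $x\in C$. In particular, $\Phi$ is bianalytic and its derivative at $v$ is $-A$.
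\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{product}, \ref{norms} and~\ref{jordan}, $(V,\circ)$ is a JB-algebra with unit $v$ whose squares lie in $V_+$. Conversely, let $0\le y\le v$. Then $\norm{y-v}\le1$, so the binomial series $\sum_{k\ge0}\binom{1/2}{k}(y-v)^k$ converges absolutely. By power-associativity its sum has square $y$. After scaling, every element of $V_+$ is a square. This proves existence in (1).

Now consider any product as in (1). Its inversion is gauge-reversing by Proposition~\ref{easy}, so by Lemma~\ref{canon} it may be used for $\Phi$ in \eqref{H}. For $x\in C$ the functional calculus gives
\[
(x+v)^{-1}+(x+x^2)^{-1}=x^{-1}\qquad\text{and}\qquad(v+x)^{-1}+(v+x^{-1})^{-1}=v.
\]
Hence $x^2=S_x(v)$ and $x^{-1}=S_v(x)=j(x)$. The first equality determines the product by polarization, which proves uniqueness.

By Theorem~\ref{hua}, $\Phi\circ j=(S_v\circ\Phi^{-1})^{-1}$ extends to a linear order-isomorphism $A$, which is isometric for the order units $v$ and $\Phi(v)$. Thus $\Phi(x)=A(x^{-1})$. The involution $j(x)=U(x)^{-1}x$ is analytic, and its derivative at $v$ is $-\Id$ by \eqref{taylor0}. This proves (2).
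\end{proof}

\begin{remark}
Being gauge-reversing, each $S_x$ is an isometry for Thompson's metric. By \eqref{H}, $S_x(y)=y$ holds if and only if $\Phi(x+y)=\Phi(2x)$, so $x$ is its only fixed point. The maps $S_x$ are therefore the symmetries in the geometric form of the characterization, \cite[Thm.~1.2]{RT25}. The converse direction of that result is deduced in \cite{RT25} from Theorem~\ref{main} and \cite[Thm.~3.5]{LRW25}, and we leave that deduction unchanged.
\end{remark}

\end{document}
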